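\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Travelling Waves by a Single Minimization]{Heteroclinic Travelling
Waves of Gradient Systems by a Single Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Alikakos and Katzourakis: the system
$u_t=u_{zz}-\nabla W(u)$, $u\in\R^N$, has a travelling wave joining two
minima $a^\pm$ of $W$ with $W(a^-)<W(a^+)=0$, this wave minimizes the
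weighted action with value zero, and the speed of minimizing waves is
unique. The profile and the speed are obtained together, by minimizing
$\int_0^\infty W(v)s^{-2}ds$ over the curves that start at $a^+$ and have
Dirichlet integral at most one. A differential inequality for the
mechanical energy then gives the limit at $-\infty$. We need only that $W$
is $C^1$, and that $\{W<0\}$ is bounded and contains no critical point
other than $a^-$.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a potential on $\R^N$, $N\geq1$, and let $a^\pm$ be local minima
of $W$ with $W(a^-)<W(a^+)=0$. A \emph{heteroclinic travelling wave} of the
system $u_t=u_{zz}-\nabla W(u)$ is a solution $u=U(z-ct)$ whose profile
$U:\R\to\R^N$ and speed $c>0$ satisfy
\begin{equation}\label{problem}
\left\{\begin{array}{l}
U_{xx}-\nabla W(U)=-c\,U_x,\\
U(\pm\infty)=a^\pm.
\end{array}\right.
\end{equation}
If $x$ is read as time, $U$ is the motion of a damped particle in the
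potential $-W$. The differential equation is also the Euler--Lagrange
equation of the \emph{weighted action}
\begin{equation}\label{action}
E_c(U)=\int_\R\Big\{\frac12|U_x|^2+W(U)\Big\}e^{cx}\,dx,
\end{equation}
which goes back to the work of Fife and McLeod \cite{FM} on the scalar case.

Alikakos and Katzourakis \cite[Sec.~7]{AK} proved, under convexity and
monotonicity hypotheses $(h)$, $(h^*)$ recalled in Sec.~4, that
\eqref{problem} has a solution $(U,c^*)$ with
\begin{equation}\label{variational}
E_{c^*}(U)=0=\min\big\{E_{c^*}(V):\ V\in[H^1_\loc(\R)]^N,\
V(\pm\infty)=a^\pm\big\},
\end{equation}
and that $c^*$ is the only speed of a minimizing wave. Following
\cite{AF}, they solve a two-parameter family of constrained problems,
control the minimizers by local replacements and the maximum principle,
select the speed by a continuity argument, and then remove the constraint.
Oliver-Bonafoux \cite{OB} carried this scheme over to non-isolated minima.

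There are other proofs under other hypotheses. Risler \cite{Ri} finds the
wave through the parabolic semiflow of a coercive potential. Lucia, Muratov
and Novaga \cite{LMN}, who treat infinite cylinders, fix the weighted
kinetic energy and recover the speed by rescaling a constrained minimizer;
a related device is due to Heinze \cite{He}. The proof in \cite{LMN} uses
weighted Poincar\'e inequalities and a Lagrange multiplier. It also uses an
$L^\infty$ bound, which comes from assuming that the projection onto some
compact convex set does not increase $W$. No such assumption is part of
$(h^*)$.

The most direct earlier proof we know at the level of generality of
\cite{AK} is that of Chen and Liang \cite{CL}. For every $c$ they minimize
$E_c$ among profiles that leave $\{W<0\}$ for the last time at $x=0$. They
prove exponential decay at $+\infty$ and analyze the end $-\infty$ by
cutting and pasting. They then show that the minimum is an increasing
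Lipschitz function of $c$, and remove the constraint at its zero. They assume
$W\in C^2$ and $D^2W(a^+)>0$, and remark that the latter can be weakened.
Otherwise their hypothesis for a connection from $a^-$ to $a^+$ is our
hypothesis \eqref{A} below. Our contribution is therefore the proof, rather
than the statement.

The proof has two steps. First, the substitution $U(x)=v(e^{-cx})$ gives
\[
cE_c(U)=\frac{c^2}{2}\int_0^\infty|\dot v|^2ds
+\int_0^\infty\frac{W(v)}{s^2}\,ds,\qquad v(0)=a^+ .
\]
We minimize the second integral over the \emph{closed ball} on which the
first is at most $1$, and call the minimum $-(c^*)^2/2$. By scaling, the
minimizer is a \emph{free} minimizer of $E_{c^*}$. Thus there is no family
of problems to follow in $c$, no multiplier, and no constraint to remove.
Second, one differential inequality bounds the mechanical energy of this
solution by the depth of the well $a^-$. The dissipation is then finite,
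and this forces $U(-\infty)=a^-$. Neither an $L^\infty$ bound nor a decay
estimate is needed beforehand.

Several ingredients are borrowed. For $N=1$ the quotient of the two
integrals above is Rosen's variational principle for the speed \cite{Ro}; we
follow the account of Benguria and Depassier \cite{BD}, who relate it to
their own principle and to $E_c$. The idea of normalizing the kinetic energy
and reading off the speed by scaling is that of \cite{He,LMN}. The identity
for the mechanical energy is classical, and the end of the second step is an
argument of LaSalle type. We put these together so that weak compactness in
$L^2$ and Fatou's lemma suffice. No result of the cited papers is used.

Sec.~2 and Sec.~3 contain the two steps. In Sec.~4 we deduce the theorem of
\cite{AK} (Theorem~\ref{main} and Corollary~\ref{same}) and add bounds on
the speed. Sec.~5 covers the localized hypothesis of \cite[Sec.~8]{AK}. The
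Appendix shows why uniqueness of the speed has to be restricted to
minimizing waves.

\section{The Minimization Problem}

In Sec.~2--4 we assume
\begin{equation}\label{A}\tag{A}
\begin{array}{l}
\text{$W\in C^1(\R^N)$ has a local minimum at $a^+$, with $W(a^+)=0$. The set}\\
\text{$\{W<0\}$ is bounded and contains exactly one critical point, $a^-$.}
\end{array}
\end{equation}
Then $W$ attains its minimum, necessarily at $a^-$. We put
\[
m:=-W(a^-)>0,\qquad d:=\dist\big(a^+,\{W<0\}\big)>0,
\]
\[
\X^+:=\big\{V\in[H^1_\loc(\R)]^N: V(+\infty)=a^+\big\},\qquad
\X:=\big\{V\in\X^+:V(-\infty)=a^-\big\}.
\]
If $V\in\X^+$, then $W(V)\geq-m$ everywhere and $W(V)\geq0$ near $+\infty$.
Hence $E_c(V)\in(-\infty,+\infty]$ for every $c>0$, and $E_c(V)$ is finite
exactly when both $|V_x|^2e^{cx}$ and $W(V)e^{cx}$ are integrable.

Let $\cH$ be the set of curves $v(s)=a^++\int_0^s\dot v$, $s\geq0$, with
$\dot v\in[L^2(0,\infty)]^N$, and define
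\[
K(v):=\int_0^\infty|\dot v|^2\,ds,\qquad
P(v):=\int_0^\infty\frac{W(v)}{s^2}\,ds\ \in(-\infty,+\infty].
\]
The formula $V(x)=v(e^{-cx})$ identifies $\cH$ with the set of $V\in\X^+$
for which $|V_x|^2e^{cx}$ is integrable. Changing variables, we find
\begin{equation}\label{change}
cE_c(V)=\frac{c^2}{2}K(v)+P(v),
\end{equation}
and, for $\lambda>0$,
\begin{equation}\label{scaling}
K\big(v(\lambda\,\cdot)\big)=\lambda K(v),\qquad
P\big(v(\lambda\,\cdot)\big)=\lambda P(v).
\end{equation}

\begin{lemma}[\textbf{Existence of a minimizer}]\label{extremal}
The functional $P$ attains its infimum over $\cB:=\{v\in\cH:K(v)\leq1\}$,
and this infimum is negative.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{extremal}]
If $v\in\cB$, then $|v(s)-a^+|\leq\sqrt s$ by the Cauchy--Schwarz
inequality. Therefore
\begin{equation}\label{minorant}
\frac{W(v(s))}{s^2}\ \geq\ -\frac{m}{s^2}\,\chi_{[d^2,\infty)}(s),
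\end{equation}
and the right side is integrable. Choose a minimizing sequence $v_n\in\cB$
whose derivatives converge weakly in $L^2$. Then $v_n$ converges pointwise
to some $v^*\in\cB$. By \eqref{minorant} and Fatou's lemma,
$P(v^*)\leq\liminf P(v_n)$, so $v^*$ is a minimizer.

Let $v$ be $a^+$ on $[0,1]$, affine on $[1,1+\e]$, and $a^-$ on
$[1+\e,\infty)$. If $M\geq0$ is the maximum of $W$ on the segment
$[a^+,a^-]$, then
\begin{equation}\label{test}
K(v)=\frac{|a^+-a^-|^2}{\e},\qquad P(v)\leq\frac{M\e-m}{1+\e}.
\end{equation}
So $P(v)<0$ for small $\e$, and by \eqref{scaling} a rescaling of $v$ lies
in $\cB$ and still has $P<0$.
\end{proof}

We fix a minimizer $v^*$, and define the speed $c^*>0$ and the profile $U$ by
\begin{equation}\label{definition}
\frac{(c^*)^2}{2}:=-P(v^*)=-\min_{\cB}P,\qquad U(x):=v^*(e^{-c^*x}).
\end{equation}
Since $P(v^*)<0$, the profile is not constant.

\begin{proposition}[\textbf{The minimizer is a solution}]\label{solution}
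We have $E_{c^*}(U)=0=\min_{\X^+}E_{c^*}$. The map $U$ is $C^2$ and solves
$U_{xx}-\nabla W(U)=-c^*U_x$ on $\R$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{solution}]
For nonconstant $v\in\cH$, take $\lambda=1/K(v)$ in \eqref{scaling}. The
rescaled curve lies in $\cB$, so $P(v)/K(v)\geq-(c^*)^2/2$. Hence
\begin{equation}\label{sharp}
\frac{(c^*)^2}{2}K(v)+P(v)\geq0\qquad\text{for all }v\in\cH.
\end{equation}
For $v=v^*$ the left side is at most $0$, because $K(v^*)\leq1$, and so it
vanishes. By \eqref{change} this is the first assertion. Now
$U+\e\varphi\in\X^+$ for every $\varphi\in[C_c^\infty(\R)]^N$, so the first
variation of $E_{c^*}$ at $U$ is zero. That is,
$(e^{c^*x}U_x)_x=e^{c^*x}\nabla W(U)$ in the sense of distributions. The
right side is continuous, so $U$ is a classical solution.
\end{proof}

\section{The Asymptotic Behavior of the Minimizer}

\begin{proposition}[\textbf{The limit at $-\infty$}]\label{limit}
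The profile satisfies $U(-\infty)=a^-$ and $U_x(\pm\infty)=0$. Moreover,
$c^*\int_\R|U_x|^2dx=m$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{limit}]
Write $c=c^*$, and let $H:=\frac12|U_x|^2-W(U)$ be the mechanical energy. By
the equation,
\begin{equation}\label{dissipation}
H_x=-c|U_x|^2 .
\end{equation}
Thus $H$ is non-increasing. Since $E_c(U)$ is finite, $He^{cx}$ is
integrable, and so $H(+\infty)=0$. Next, \eqref{dissipation} and $W\geq-m$
give
\[
\big(e^{cx}(H-m)\big)_x=-c\,e^{cx}\Big(\frac12|U_x|^2+W(U)+m\Big)\leq0 .
\]
A non-increasing function that is integrable near $-\infty$ is nowhere
positive. Hence $H\leq m$. As $U$ is not constant, it follows that
\begin{equation}\label{level}
0<\ell:=H(-\infty)=c\int_\R|U_x|^2dx\leq m .
\end{equation}

Let $x_n\to-\infty$, and consider $U_n:=U(x_n+\cdot)$ on $[0,1]$. By
\eqref{level}, $(U_n)_x\to0$ in $L^2(0,1)$. So the oscillation of $U_n$
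tends to $0$, and
\[
\int_0^1W(U_n)\,dx=\int_0^1\Big\{\frac12|(U_n)_x|^2-H(x_n+x)\Big\}dx
\ \longrightarrow\ -\ell<0 .
\]
For large $n$, therefore, $U_n$ takes a value in the bounded set $\{W<0\}$.
Consequently a subsequence of $U_n$ converges uniformly to a constant $p$,
and $W(p)=-\ell<0$. Passing to the limit in the equation, in the sense of
distributions, we get $\nabla W(p)=0$. By \eqref{A}, $p=a^-$ and $\ell=m$.
The sequence $x_n$ was arbitrary, so $U(-\infty)=a^-$. Finally,
$\frac12|U_x|^2=H+W(U)$ tends to $0$ at both ends.
\end{proof}

\section{Existence of the Wave. Uniqueness of the Speed}

We recall the hypotheses of \cite{AK}. The first is
\[
\tag{$h$}
\frac{d}{dr}W(a^\pm+r\xi)>0\quad\text{for }|\xi|=1,\ 0<r<R_0,
\]
with some $R_0>0$. The second, $(h^*)$, requires that $W$ be $C^2$, that
$\min W=W(a^-)<0=W(a^+)$, and that for some $\alpha_0>0$ and all
$\alpha\in(0,\alpha_0]$:
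\begin{enumerate}
\item $\{W\leq\alpha\}$ is the union of two disjoint compact convex sets
$\cC_\alpha^\pm\ni a^\pm$;
\item $\nabla W(u)\cdot(u-a^-)>0$ for $u\in\cC^-_\alpha\setminus\{a^-\}$.
\end{enumerate}
It also includes smoothness and non-degeneracy conditions on the level sets
of $W$, which we do not use.

\begin{lemma}[\textbf{Comparison of the hypotheses}]\label{implies}
Together, $(h)$ and $(h^*)$ imply \eqref{A}.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{implies}]
By $(h)$, $a^\pm$ are local minima, and by (1), $\{W<0\}$ is bounded. Let
$q$ be a critical point with $W(q)<0$. By $(h)$, $W$ exceeds some
$\alpha\in(0,\alpha_0]$ at a point of the segment $[a^+,q]$. Since
$\cC_\alpha^+$ is convex, it does not contain $q$. So $q\in\cC^-_\alpha$,
and (2) gives $q=a^-$.
\end{proof}

\begin{theorem}[\textbf{Existence}]\label{main}
Let $W$ satisfy $(h)$ and $(h^*)$, or merely \eqref{A}. Then the pair
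$(U,c^*)$ defined in \eqref{definition} solves \eqref{problem}, the maps
$U$, $U_x$, $U_{xx}$ are continuous and bounded, and
\[
E_{c^*}(U)=0=\min_{\X}E_{c^*}.
\]
The speed is unique: $c^*$ is the only $c>0$ for which $E_c$ has a minimizer
in $\X$. Moreover,
\[
c^*=\sup\Big\{c>0:\ \inf_{\X}E_c<0\Big\}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{solution} and \ref{limit}, $U$ lies in $\X$, solves
\eqref{problem} and minimizes $E_{c^*}$ with value zero. Both $U$ and $U_x$
have finite limits at $\pm\infty$, so they are bounded, and by the equation
so is $U_{xx}$.

For any $c>0$, the map $U^c(x):=v^*(e^{-cx})=U(cx/c^*)$ belongs to $\X$ and
has finite action. By \eqref{change} and \eqref{sharp}, in which $v^*$ gives
equality,
\begin{equation}\label{signs}
\begin{array}{ll}
E_c(U^c)<0&\text{if }c<c^*,\\[2pt]
E_c(V)>0\ \text{ for all nonconstant }V\in\X^+&\text{if }c>c^*.
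\end{array}
\end{equation}
Since $E_c(V(\cdot-\delta))=e^{c\delta}E_c(V)$, the infimum of $E_c$ over
$\X$ is $-\infty$ if $c<c^*$, and is $0$ if $c>c^*$. In neither case is it
attained.
\end{proof}

In \cite{AK} the speed is introduced through constrained classes. A small
radius $r_0\in(0,R_0)$ is fixed, and $\X_L$, $L\geq1$, consists of the
$V\in[H^1_\loc(\R)]^N$ with $|V(x)-a^\pm|\leq r_0$ for $\pm x\geq L$. That
definition gives the same number.

\begin{corollary}[\textbf{Identification of the speed}]\label{same}
Assume $(h)$ and $(h^*)$. Then $\min_{\X_L}E_{c^*}=0$ for all large $L$, and
\[
\big\{c>0:\ \inf\nolimits_{\X_L}E_c<0\text{ for some }L\geq1\big\}=(0,c^*).
\]
\end{corollary}

\begin{proof}[Proof of Corollary \ref{same}]
Let $V\in\X_L$ have finite action. Then $|V_x|^2e^{cx}$ and $W(V)e^{cx}$ are
integrable on $(L,\infty)$. The first fact and the Cauchy--Schwarz
inequality show that $V(+\infty)$ exists, and the second that it is a zero
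of $W$. By $(h)$ it is $a^+$, so $V\in\X^+$. Conversely, each element of
$\X$ lies in $\X_L$ for all large $L$. Now apply Theorem \ref{main},
Proposition \ref{solution} and \eqref{signs}.
\end{proof}

This completes the proof of the theorem of \cite{AK}. We add two
complements. The upper bound in the first is also in \cite{CL}. The second
is known; see \cite{Mu,LMN,CL}.

\begin{proposition}[\textbf{Bounds on the speed}]\label{bounds}
With $M$ as in \eqref{test},
\[
\frac{\sqrt{2(m+M)}-\sqrt{2M}}{|a^+-a^-|}\ \leq\ c^*\ \leq\
\frac{\sqrt{2m}}{d}.
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{bounds}]
Integrating \eqref{minorant} gives $P(v^*)\geq-m/d^2$, which is the upper
bound. For the lower bound, insert \eqref{test} in \eqref{sharp} and use
\[
\sup_{\e>0}\frac{\e(m-M\e)}{1+\e}=\big(\sqrt{m+M}-\sqrt M\big)^2. \qedhere
\]
\end{proof}

\begin{proposition}[\textbf{Maximality of the speed}]\label{maximal}
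Every solution $(V,c)$ of \eqref{problem} with $c>0$ has $E_c(V)=0$. Hence
$c\leq c^*$, with equality exactly when $V$ minimizes $E_c$ in $\X$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{maximal}]
The map $V$ is bounded. So $V_x+cV$ has bounded derivative $\nabla W(V)$ and
bounded integrals over unit intervals, whence $V_x$ is bounded. The
mechanical energy $H$ of $V$ is thus bounded, and \eqref{dissipation} gives
$V_x\in L^2$. It follows that $H(+\infty)=\lim_{x\to+\infty}\frac12|V_x|^2=0$,
and so $H\geq0$. Near $+\infty$ we have $W(V)\geq0$, and therefore
$H_x\leq-2cH$. Thus $e^{cx}H\to0$ at both ends. Integrating
$(e^{cx}H)_x=-c\{\frac12|V_x|^2+W(V)\}e^{cx}$ gives $E_c(V)=0$. The rest
follows from \eqref{signs} and Theorem \ref{main}.
\end{proof}

\section{Extensions}

The hypothesis $(h^{**})$ of \cite[Sec.~8]{AK} asks for $(h^*)$ only within
a closed convex $C^2$ set $\Omega$ enclosing $a^\pm$, with $W$ smaller at
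interior points of $\Omega$ than at boundary points. The last condition
gives $\nabla W\cdot n\geq0$ on $\partial\Omega$, where $n$ is the outer
normal, and the proof of Lemma \ref{implies} applies within $\Omega$. So
potentials satisfying $(h)$ and $(h^{**})$ are covered by the next result.
The use of the convex projection follows \cite{LMN}.

\begin{theorem}[\textbf{Localization}]\label{local}
Let $\Omega$ be a closed convex set with $C^1$ boundary that contains
$a^\pm$ in its interior. Assume that \eqref{A} holds with
$\Omega\cap\{W<0\}$ in place of $\{W<0\}$, that $\min_\Omega W=W(a^-)$, and
that $\nabla W\cdot n\geq0$ on $\partial\Omega$. Then the conclusions of
Theorem \ref{main} hold when the maps in $\cH$, $\X^+$ and $\X$ are required
to take values in $\Omega$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{local}]
The restriction is preserved by pointwise limits, rescalings and
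translations, and the curve in \eqref{test} satisfies it. So only the first
variation in Proposition \ref{solution} needs a new argument. Let $\pi$ be
the nearest point projection onto $\Omega$, and let $V=U+\e\varphi$ with
$\varphi\in[C_c^\infty(\R)]^N$. Then $\pi V$ is admissible, it equals $V$
off the support of $\varphi$, and $|(\pi V)_x|\leq|V_x|$ a.e. The vector
$V-\pi V$ has length at most $|\e\varphi|$, and where it is nonzero it is a
positive multiple of $n(\pi V)$. Taylor's formula at $\pi V$ gives
$W(V)\geq W(\pi V)-o(|\e|)$, uniformly on the support of $\varphi$. Hence
\[
E_{c^*}(U+\e\varphi)\geq E_{c^*}(\pi V)-o(|\e|)\geq E_{c^*}(U)-o(|\e|)
\]
for both signs of $\e$, and the first variation vanishes.
\end{proof}

\begin{remark}
Suppose that $\{W<0\}$ is bounded but contains several critical points, and
let $a^-$ be any global minimum. Sec.~2 is unchanged. The proof of
Proposition \ref{limit} shows that $U$ is bounded and that its limit points
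at $-\infty$ are critical points at one negative level. For $C^2$ potentials
this is the conclusion of \cite{CL}.
\end{remark}

\section{Appendix}

\noindent\textbf{On the meaning of uniqueness.} We show that $(h)$ and
$(h^*)$ allow non-minimizing waves that are slower than $c^*$. Let $w(0)=0$
and $w'(y)=y(y-1)(y-\theta)$, with $\theta<\frac12$ close to $\frac12$.
Theorem \ref{main} with $N=1$ gives a wave $(\phi,c_0)$ for $w$, with
$\phi(-\infty)=1$, $\phi(+\infty)=0$ and zero action.

The potential $W_0(u_1,u_2)=w(u_1)+u_2^2$ satisfies $(h)$ and $(h^*)$ with
$a^+=(0,0)$ and $a^-=(1,0)$. Indeed, for small $\alpha$ the set
$\{W_0\leq\alpha\}$ lies in two small discs on which $W_0$ is uniformly
convex. Fix a small $\e>0$ and smooth functions $\eta,\psi:\R\to[0,1]$ such
that $\eta\not\equiv0$ is supported in $(0,1)\cap\{w>2\e\}$ and
$\psi(y)=y^2$ near $0$. For $\delta>0$ set
\[
W(u_1,u_2):=W_0(u_1,u_2)-\e\,\eta(u_1)\,\psi(u_2/\delta).
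\]
Both $W$ and $W_0$ exceed $\e$ wherever they differ, so $W$ also satisfies
$(h)$ and $(h^*)$. The profile $(\phi,0)$ solves \eqref{problem} for $W$
with speed $c_0$. Fix $\varphi\in C^\infty_c(\R)$ with
$\eta(\phi)\varphi\not\equiv0$. For each $\delta$ and all small $\tau>0$,
\[
E_{c_0}\big((\phi,\tau\varphi)\big)=\tau^2\int_\R\Big\{\frac12\varphi_x^2
+\varphi^2-\frac{\e}{\delta^2}\,\eta(\phi)\varphi^2\Big\}e^{c_0x}dx .
\]
This is negative if $\delta$ is small enough. Then $c_0<c^*$ by
Theorem~\ref{main}.

\end{document}
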